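\documentclass{article}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\GCH}{\mathbf{GCH}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Lb}{Lb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{context}{Context}
\newtheorem{remark}{Remark}

\title{Cicho\'n's diagram without matrix iterations}
\author{Claude}
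\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mej\'ia's consistency results in which the right hand
side of Cicho\'n's diagram takes two or three prescribed values, together with
prescribed regular values on the left hand side. The original proofs use eleven
matrix iterations. Here all the models come from one construction: a linear
finite support iteration, intersected with the union of one chain of elementary
submodels. Every preservation result that is needed is proved in the text.
\end{abstract}

\section{Introduction}

This paper concerns models with a large continuum in which the invariants of
Cicho\'n's diagram have prescribed values. Brendle \cite{Br} showed how to control
the left hand side with finite support iterations of ccc posets. Mej\'ia
\cite[Theorems 11--21]{M13} then obtained eleven constellations in which the right
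hand side takes two or three values $\nu\leq\kappa\leq\lambda=\cfrak$, where $\nu$
and $\kappa$ are regular and $\lambda$ may be singular. He starts from a
preparatory model, built in four stages, and forces over it with matrix iterations
in the style of \cite{BS,BF}. This requires a preservation theory for single
iterations and a second one for pairs of iterations.

Stronger results have been proved since then by more elaborate means. The papers
\cite{FFMM,M19} use more general systems of iterations. Goldstern, Kellner,
Mej\'ia and Shelah \cite{GKMS} separate all the independent entries of the diagram
(see also \cite{CM,M24}), and their theorem covers several of the eleven
constellations. They start from a poset of \cite{GKS} or \cite{BCM} that separates
the whole left hand side, and intersect it with eight chains of elementary
submodels and one further submodel.

We prove all eleven results at once, using neither matrices nor the posets of
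\cite{GKS,BCM}. The difficulty in \cite{M13} is to keep an invariant equal to
$\kappa$ while adding bounds for sets of $\lambda$ reals. The posets that add these
bounds are too large for the usual size argument at $\kappa$, but they are small
compared with $\lambda^+$. So we use a linear iteration that only keeps the
invariant above $\lambda$. We then intersect it with the union of a $\kappa$-chain
of elementary submodels of size $\lambda$, which brings the invariant down to
$\kappa$. The members of the chain replace the rows of the matrix, and elementarity
replaces the preservation theory for pairs of iterations. Since the size of the
linear iteration is irrelevant, no preparatory model or book-keeping is needed.

The ingredients are known. The linear iteration is of the kind used in \cite{Br}
and \cite[Section 3]{M13}. Intersecting a poset with submodels, and using the
length of a chain to set the value of an invariant, are ideas of \cite{GKMS}. Our
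contribution is to combine them, with the threshold $\lambda^+$, in such a way that
a single chain suffices.

A \emph{real} is a member of $\omega^\omega$, $\Lb$ is the usual measure on
$2^\omega$, and $\Mwf$ and $\Nwf$ are the meager and the null ideals. We group the
invariants of the diagram into four dual pairs:
\begin{equation}\label{pairs}
\begin{aligned}
 (\bfrak_1,\dfrak_1)&=(\add(\Nwf),\cof(\Nwf)), &\qquad
 (\bfrak_2,\dfrak_2)&=(\cov(\Nwf),\non(\Nwf)),\\
 (\bfrak_3,\dfrak_3)&=(\bfrak,\dfrak), &
 (\bfrak_4,\dfrak_4)&=(\non(\Mwf),\cov(\Mwf)).
\end{aligned}
\end{equation}
The other two are $\add(\Mwf)=\min\{\bfrak,\cov(\Mwf)\}$ and
$\cof(\Mwf)=\max\{\dfrak,\non(\Mwf)\}$. See \cite{BJ} for the definitions. We take
for granted the classical characterizations of these invariants, recalled in
Section \ref{SecPres}, and textbook facts about forcing \cite{Ku}. We write fsi for
finite support iteration. Theorem numbers in \cite{M13} refer to its arXiv version.

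The paper is organized as follows. Section \ref{SecPres} proves the preservation
results. Section \ref{SecLeft} defines the linear iteration and Section
\ref{SecSub} restricts it to a submodel. Section \ref{SecRight} contains the main
result, Theorem \ref{main}, and derives the eleven constellations from it. Section
\ref{SecQ} closes with a question.

\section{Preservation of strongly unbounded families}\label{SecPres}

The results of this section are versions of the preservation theory of Judah and
Shelah \cite{JS} and Brendle \cite{Br}. We state them in terms of subsets of a
poset, in the spirit of the linkedness properties of \cite{M19}. Throughout,
$i\in\{1,2,3,4\}$ and $\tau$ is an uncountable regular cardinal.

\begin{context}\label{CtxRel}
Let $Y_1=([\omega]^{<\omega})^\omega$, $Y_2=2^\omega$ and $Y_3=Y_4=\omega^\omega$.
For each $k<\omega$, let $\langle C_{k,j}:j<\omega\rangle$ list the clopen subsets
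of $2^\omega$ of measure at most $2^{-k}$. For a real $x$, $y\in Y_i$ and
$n<\omega$, write $x\sqsubset^i_n y$ if the following holds for all $k\geq n$:
\[
\begin{array}{ll@{\qquad}ll}
 (i=1) & x(k)\in y(k)\text{ and }|y(k)|\leq nk, & (i=2) & y\notin C_{k,x(k)},\\[2pt]
 (i=3) & x(k)\leq y(k), & (i=4) & x(k)\neq y(k).
\end{array}
\]
Say that $y$ \emph{$i$-bounds} $x$ if $x\sqsubset^i_n y$ for some $n$. A set of reals
is \emph{$i$-bounded} if one $y\in Y_i$ $i$-bounds all of its members, and
$D\subseteq Y_i$ is \emph{$i$-dominating} if every real is $i$-bounded by a member
of $D$. These relations are absolute and have two evident properties.
\begin{enumerate}[(C1)]
 \item If $x\sqsubset^i_n y$ fails, then the failure is witnessed by a finite initial
 segment of $y$.
 \item Each $y\in Y_i$ $i$-bounds only a meager set of reals, because for every $k$
 some value of $x(k)$ violates the requirement at $k$. Hence a Cohen real over a
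 model is not $i$-bounded by any member of that model.
\end{enumerate}
\end{context}

The cardinal $\bfrak_i$ of \eqref{pairs} is the least size of a set that is not
$i$-bounded, and $\dfrak_i$ is the least size of an $i$-dominating set. For $i=3$
this is the definition, and for $i=4$ it is \cite[Theorems 2.4.1 and 2.4.7]{BJ}. For
$i=2$ it holds because the sets $\bigcap_n\bigcup_{k\geq n}C_{k,x(k)}$ form a base of
$\Nwf$ \cite[Lemma 2.3.10]{BJ}. For $i=1$ we use Bartoszy\'nski's theorem
(\cite[Section 2.3]{BJ}, see also \cite[Section 2.1]{M24}): for any
$h\in\omega^\omega$ tending to infinity, $\add(\Nwf)$ and $\cof(\Nwf)$ are the two
cardinals associated in this way with the relation ``$x(k)\in y(k)$ for almost all
$k$'', where $y$ ranges over $\prod_k[\omega]^{\leq h(k)}$. Our relation lies
between the cases $h(k)=k$ and $h(k)=k^2$, as one sees by replacing each $y(k)$ of
size ${>}k^2$ with $\varnothing$.

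\begin{definition}
Let $\Qor$ be a poset. A set $L\subseteq\Qor$ is \emph{$i$-tame} if, for every name
$\dot y$ for a member of $Y_i$ and every $n<\omega$, the set
\[
 B(L,\dot y,n)=\{x\in\omega^\omega:\text{some $p\in L$ forces }x\sqsubset^i_n\dot y\}
\]
is $i$-bounded. The poset $\Qor$ is \emph{$(\tau,i)$-tame} if it is the union of
fewer than $\tau$ many $i$-tame sets.
\end{definition}

\begin{lemma}[cf.\ {\cite[Theorem 6.4.7]{BJ}, \cite[Lemma 4]{M13}}]\label{small}
Singletons are $i$-tame. Hence every poset of size ${<}\tau$ is $(\tau,i)$-tame.
\end{lemma}
\begin{proof}
By (C1), $B(L,\dot y,n)$ is $i$-bounded by any $y\in Y_i$ such that
\begin{equation}\label{limit}
 \text{for every $m<\omega$, no $p\in L$ forces }\dot y\rest m\neq y\rest m.
\end{equation}
If $L=\{p\}$, such a $y$ is obtained from a decreasing sequence of conditions below
$p$ that decide longer and longer initial segments of $\dot y$.
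\end{proof}

\begin{theorem}[cf.\ \cite{JS,Br}]\label{iteration}
Let $\langle\Por_\xi,\dot\Qor_\xi:\xi<\pi\rangle$ be a fsi of ccc posets, with
$\pi\geq1$. Suppose that the first iterand is the Cohen poset adding a sequence
$\langle c_\alpha:\alpha<\theta\rangle$ of reals, and that every other iterand is
forced to be $(\tau,i)$-tame. Then $\Por_\pi$ forces that each $y\in Y_i$ $i$-bounds
$c_\alpha$ for fewer than $\tau$ many $\alpha$.
\end{theorem}
\begin{proof}
We use induction on $\pi$. Let $G$ be $\Por_\pi$-generic, $G_\xi=G\cap\Por_\xi$, and
let $y\in Y_i\cap V[G]$ have name $\dot y$. It suffices to show that
$S=\{\alpha:c_\alpha\sqsubset^i_n y\}$ has size ${<}\tau$ for each fixed $n$.

If $\pi=1$, then $y$ lies in the extension by countably many of the $c_\alpha$. The
others are Cohen over that extension, so $S$ is countable by (C2).

If $\pi=\xi+1>1$, work in $V[G_\xi]$ and regard $\dot y$ as a $\Qor_\xi$-name. Cover
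$\Qor_\xi$ by fewer than $\tau$ many $i$-tame sets $L$. By the induction hypothesis,
each $B(L,\dot y,n)$ contains $c_\alpha$ for fewer than $\tau$ many $\alpha$. If
$\alpha\in S$, then $c_\alpha$ belongs to one of these sets. Thus $|S|<\tau$.

If $\cf(\pi)>\omega$, then $y\in V[G_\xi]$ for some $1\leq\xi<\pi$, and the induction
hypothesis applies.

If $\cf(\pi)=\omega$, then $S$ is the union of countably many sets of the form
\[
 S_\xi=\{\alpha:\text{some $p\in G_\xi$ forces in $\Por_\pi$ that }
 \dot c_\alpha\sqsubset^i_n\dot y\},\qquad 1\leq\xi<\pi.
\]
In $V[G_\xi]$, the trivial condition of the quotient $\Por_\pi/G_\xi$ forces
$c_\alpha\sqsubset^i_n\dot y$ for all $\alpha\in S_\xi$. By Lemma \ref{small},
$\{c_\alpha:\alpha\in S_\xi\}$ is $i$-bounded in $V[G_\xi]$. So $|S_\xi|<\tau$ by the
induction hypothesis, and $|S|<\tau$.
\end{proof}

\subsection{Adding bounds}

For each set $X$ of reals we define a ccc poset $\Qor_i(X)$, of size at most
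$|X|+\aleph_0$, which forces that $X$ is $i$-bounded. These are the usual
localization, random, Hechler and eventually different posets, restricted to $X$.

For $i\in\{1,3,4\}$, a condition is a pair $(s,F)$, where $s$ is a finite initial
segment of a member of $Y_i$ and $F\subseteq X$ is finite. For $i=1$ we also demand
that $|F|\leq|s|$ and that $|s(k)|\leq k$ for all $k<|s|$. Put $(t,H)\leq(s,F)$ if
$t\supseteq s$, $H\supseteq F$ and, whenever $x\in F$ and $|s|\leq k<|t|$,
\[
 x(k)\in t(k)\ \ (i=1),\qquad x(k)\leq t(k)\ \ (i=3),\qquad x(k)\neq t(k)\ \ (i=4).
\]
In any condition we can lengthen $s$ arbitrarily and then add a given $x\in X$ to
$F$. So the union of the first coordinates of the generic filter $i$-bounds $X$. For
$i=3,4$, the conditions with a given $s$ form a centered set, so $\Qor_i(X)$ is
$\sigma$-centered. For $i=1$, the conditions with $2|F|\leq|s|$ are dense, and two
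of them with the same $s$ are compatible. So $\Qor_1(X)$ is ccc.

For $i=2$, the set $K_{x,n}=\{y\in2^\omega:x\sqsubset^2_n y\}$ is compact and has
measure at least $1-2^{1-n}$. Let $\Qor_2(X)$ consist of those finite intersections
of sets $K_{x,n}$ ($x\in X$, $n<\omega$) that have positive measure, ordered by
inclusion. Finitely many conditions have a common extension iff their intersection
has positive measure, so $\Qor_2(X)$ is ccc. For each $x\in X$, the conditions
contained in some $K_{x,n}$ are dense. By compactness, the members of the generic
filter, reinterpreted in the extension, have a common point. This point $2$-bounds
$X$.

Note that $\Qor_2(\omega^\omega)$ consists of all compact sets $K$ of positive
measure. Indeed, write $2^\omega\setminus K$ as an increasing union of clopen sets
$U_k$ whose measures are within $2^{-k-1}$ of its own. Then $K=K_{x,0}$, where $x$
codes the sequence $U_0,\ U_1\setminus U_0,\ U_2\setminus U_1,\dots$

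\subsection{Preserving $\cof(\Nwf)$ large}

\begin{lemma}[cf.\ Judah and Shelah \cite{JS}, Kamburelis \cite{Ka}]\label{tame1}
For every $X$, the posets $\Qor_2(X)$, $\Qor_3(X)$ and $\Qor_4(X)$ are
$(\aleph_1,1)$-tame.
\end{lemma}
\begin{proof}
Each of them is a countable union of sets $L$ with the following property for some
$m\geq1$: for every $l<\omega$, any list of $ml+1$ members of $L$ has $l+1$ entries
with a common extension. For a centered set take $m=1$. For
$L=\{p\in\Qor_2(X):\Lb(p)\geq1/m\}$, the sum of the characteristic functions of
$ml+1$ members has integral ${>}l$, so some $l+1$ of them meet in a set of positive
measure.

Given such an $L$, a name $\dot y$ and $n<\omega$, put
\[
 y(k)=\{j<\omega:\text{some $p\in L$ forces that $j\in\dot y(k)$ and }
 |\dot y(k)|\leq nk\}.
\]
Then $|y(k)|\leq mnk$. Otherwise a single condition would force $nk+1$ distinct
numbers into a set of size at most $nk$. Hence $x\sqsubset^1_{mn}y$ for all
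$x\in B(L,\dot y,n)$.
\end{proof}

\subsection{Preserving $\non(\Nwf)$ large}

\begin{lemma}[cf.\ Brendle \cite{Br}]\label{tame2}
For every $X$, the posets $\Qor_3(X)$ and $\Qor_4(X)$ are $(\aleph_1,2)$-tame.
\end{lemma}
\begin{proof}
Let $L$ be centered and let $\dot y$ be a name for a member of $2^\omega$. The
$s\in2^{<\omega}$ such that no $p\in L$ forces $s\not\subseteq\dot y$ form a tree.
Every level of this tree is non-empty, since otherwise a common extension of
finitely many members of $L$ would rule out all the sequences of that length. Any
branch $y$ satisfies \eqref{limit}, so $L$ is $2$-tame.
\end{proof}

\subsection{Preserving $\dfrak$ large}

\begin{lemma}[cf.\ Miller \cite{Mi}]\label{tame3}
The posets $\Qor_2(\omega^\omega)$ and $\Qor_4(\omega^\omega)$ are
$(\aleph_1,3)$-tame.
\end{lemma}
\begin{proof}
Suppose that every dense set $D$ has a finite subset $E$ such that each member of
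$L$ is compatible with a member of $E$. Then $L$ is $3$-tame: apply this to the set
of conditions deciding $\dot y(k)$, and let $y(k)$ bound the finitely many values
decided by members of $E$. This $y$ $3$-bounds $B(L,\dot y,n)$. We cover both posets
by countably many such sets $L$.

In $\Qor_2(\omega^\omega)$, let $L=\{p:\Lb(p)\geq1/m\}$. A maximal antichain
contained in $D$ is countable, and its union has measure $1$ by inner regularity.
Take a finite part $E$ of it whose union has measure ${>}1-1/m$.

In $\Qor_4(\omega^\omega)$, let $L=\{(s,F):|F|\leq m\}$ for fixed $s$ and $m$. Give
$\omega+1$ the order topology and consider the compact space
$Z=((\omega+1)^\omega)^m$. For $q=(t,H)\in D$ with $t\supseteq s$, the set
\[
 U_q=\{z\in Z: z_l(k)\neq t(k)\text{ whenever $l<m$ and }|s|\leq k<|t|\}
\]
is open. These sets cover $Z$. Indeed, given $z$, change every value $\omega$ in the
$z_l$ to $0$, call the resulting set of reals $F$, and choose $q\leq(s,F)$ in $D$;
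then $z\in U_q$. Let $\{U_q:q\in E\}$ be a finite subcover. Given $(s,F)\in L$, list
$F$ as a point $z\in Z$, padding with the constant function $\omega$ if necessary.
If $z\in U_q$ with $q=(t,H)\in E$, then $(t,H\cup F)$ extends both $q$ and $(s,F)$.
\end{proof}

\section{A linear iteration for the left hand side}\label{SecLeft}

A \emph{nice name} for a real, or for a member of $Y_i$, consists of a maximal
antichain for each $k<\omega$, together with an assignment of a value for the $k$-th
coordinate to each of its members. For a ccc poset this is a countable object. If
$A$ is a set of names and $G$ is generic, $A[G]$ denotes the set of their values.

\begin{context}\label{CtxPar}
For the rest of the paper, fix uncountable regular cardinals $\nu\leq\kappa$, a
cardinal $\lambda\geq\kappa$, and \emph{thresholds} $\tau_1,\dots,\tau_4$. Each
$\tau_i$ is either an uncountable regular cardinal ${\leq}\nu$, or $\lambda^+$, or
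the symbol $\infty$, which counts as larger than every cardinal. We assume:
\begin{enumerate}[(T1)]
 \item $\tau_1\leq\tau_2\leq\tau_4$ and $\tau_1\leq\tau_3\leq\tau_4$;
 \item each of $\tau_2$ and $\tau_4$ is either ${\leq}\tau_3$ or equal to $\infty$.
\end{enumerate}
\end{context}

Define a fsi $\Por$ as follows. Its first iterand adds Cohen reals
$\langle c_\alpha:\alpha<\lambda^+\rangle$. This is followed by $\nu$ consecutive
blocks of iterands. For $\rho<\nu$, let $\Por^\rho$ be the part of the iteration that
precedes block $\rho$, and let $R_\rho$ be the set of nice $\Por^\rho$-names for
reals. Block $\rho$ first adds one Cohen real $e_\rho$. It then forces, in any order,
with
\begin{itemize}
 \item $\Qor_i(A[G])$, for every $i$ with $\tau_i\neq\infty$ and every
 $A\subseteq R_\rho$ of size ${<}\tau_i$;
 \item $\Qor_i(\omega^\omega)$, as computed at the current stage, for every $i$ with
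 $\tau_i=\infty$.
\end{itemize}
The poset $\Por=\bigcup_{\rho<\nu}\Por^\rho$ is ccc. As $\nu$ is regular and
uncountable, every nice $\Por$-name is a nice $\Por^\rho$-name for all large enough
$\rho<\nu$.

\begin{theorem}\label{left}
\begin{enumerate}[(a)]
 \item If $A\subseteq R_\rho$ and $|A|<\tau_i$, then $\Por$ forces that $A[G]$ is
 $i$-bounded.
 \item If $\tau_i\neq\infty$, then $\Por$ forces that each $y\in Y_i$ $i$-bounds
 $c_\alpha$ for fewer than $\tau_i$ many $\alpha<\lambda^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
Block $\rho$ adds the bound required in (a). For (b), by Theorem \ref{iteration} it
suffices to check that every iterand after the first is $(\tau_i,i)$-tame. Lemma
\ref{small} covers Cohen forcing. It also covers the iterands $\Qor_j(X)$ with
$\tau_j\leq\tau_i$, since they have size ${<}\tau_i$. If $\tau_j>\tau_i$, then (T1)
leaves three cases.
\begin{itemize}
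 \item $i=1$ and $j\in\{2,3,4\}$. Use Lemma \ref{tame1}.
 \item $i=2$ and $j\in\{3,4\}$. Use Lemma \ref{tame2}.
 \item $i=3$ and $j\in\{2,4\}$. Then $\tau_j=\infty$ by (T2), so $X=\omega^\omega$.
 Use Lemma \ref{tame3}.\qedhere
\end{itemize}
\end{proof}

\section{Restriction to an elementary submodel}\label{SecSub}

Let $\mu$ be the largest among $\aleph_1$ and the thresholds that are ${\leq}\nu$, and
assume that $\lambda^{<\mu}=\lambda$. Fix a sufficiently large regular $\chi$. Every
subset of $H_\chi$ of size $\lambda$ is contained in an elementary submodel of size
$\lambda$ that is closed under sequences of length ${<}\mu$. So there is an
increasing sequence $\langle N_\beta:\beta<\kappa\rangle$ of such submodels with
$N_\beta\in N_{\beta+1}$ and $\lambda\subseteq N_0$, and such that $N_0$ contains
$\Por$, $\langle R_\rho:\rho<\nu\rangle$ and the sequences of nice names for the
$c_\alpha$ and the $e_\rho$. Put
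\[
 N=\bigcup_{\beta<\kappa}N_\beta .
\]
Then $N\prec H_\chi$ and $|N|=\lambda$. Since $\kappa\geq\mu$ is regular, $N$ is also
closed under sequences of length ${<}\mu$. The poset we force with is $\Por\cap N$.

\begin{lemma}[{\cite[Section 1]{GKMS}}]\label{sub}
$\Por\cap N$ is a ccc complete suborder of $\Por$. Its nice names are exactly the
nice $\Por$-names that belong to $N$.
\end{lemma}
\begin{proof}
By elementarity, two members of $\Por\cap N$ are compatible in $\Por\cap N$ iff they
are compatible in $\Por$. So an antichain of $\Por\cap N$ is countable, and
therefore belongs to $N$. If it is maximal in $\Por\cap N$, then it is maximal in
$\Por$, again by elementarity. The last statement follows because a countable set
belongs to $N$ iff it is a subset of $N$.
\end{proof}

\begin{lemma}\label{reflect}
\begin{enumerate}[(a)]
 \item If $A\in N$, $A\subseteq R_\rho$ and $|A|<\tau_i$, then some nice name in $N$
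 is forced by $\Por$ to $i$-bound $A[G]$.
 \item If $\tau_i=\lambda^+$ and $\beta<\kappa$, then some nice name in $N$ for a real
 is forced by $\Por$ not to be $i$-bounded by any member of $Y_i$ with a nice name in
 $N_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The parameters $A$ and $N_\beta$ belong to $N$. By elementarity and the maximal
principle, it is enough to see that $\Por$ forces the existence of the required
objects. For (a), this is Theorem \ref{left}(a). For (b), Theorem \ref{left}(b) shows
that $\lambda$ members of $Y_i$ together $i$-bound at most $\lambda$ of the
$\lambda^+$ reals $c_\alpha$.
\end{proof}

\section{Models for the right hand side of Cicho\'n's diagram}\label{SecRight}

\begin{theorem}\label{main}
In Context \ref{CtxPar}, let $\mu$ be the largest among $\aleph_1$ and the thresholds
that are ${\leq}\nu$, and assume that $\lambda^{<\mu}=\lambda$. Then there is a ccc
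poset of size at most $\lambda$ that forces $\cfrak=\lambda$ and, for $i=1,2,3,4$,
\[
 (\bfrak_i,\dfrak_i)=
 \begin{cases}
  (\nu,\nu) & \text{if }\tau_i=\infty,\\
  (\nu,\kappa) & \text{if }\tau_i=\lambda^+,\\
  (\tau_i,\lambda) & \text{if }\tau_i\leq\nu.
 \end{cases}
\]
\end{theorem}
\begin{proof}
Let $G$ be any $\Por$-generic filter over $V$. By Lemma \ref{sub}, it suffices to
compute the invariants in $W=V[G\cap N]$. The models $V\subseteq W\subseteq V[G]$ have
the same cardinals and cofinalities. The reals of $W$ are the values of the nice
names in $N$, and likewise for members of $Y_i$. Each witnessing family below is the
evaluation of a ground model sequence of such names, so it belongs to $W$.

Since $|N|=\lambda$ and $c_\alpha\in W$ for $\alpha<\lambda$, we have $\cfrak=\lambda$.
Each $y\in Y_i\cap W$ lies in $V[G\cap\Por^\rho]$ for all large $\rho<\nu$, so by (C2)
it $i$-bounds $e_\rho$ for only boundedly many $\rho$. All the $e_\rho$ are in $W$, and
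therefore
\begin{equation}\label{cohen}
 \bfrak_i\leq\nu\leq\dfrak_i\qquad(i=1,2,3,4).
\end{equation}

\emph{Case $\tau_i=\infty$.} By Lemma \ref{reflect}(a), for each $\rho<\nu$ some
$y_\rho\in W$ $i$-bounds $R_\rho[G]$. Any set of fewer than $\nu$ reals of $W$ is
contained in one $R_\rho[G]$. Hence $\bfrak_i\geq\nu$, and $\{y_\rho:\rho<\nu\}$ is
$i$-dominating. With \eqref{cohen}, this gives $\bfrak_i=\dfrak_i=\nu$.

\emph{Case $\tau_i=\lambda^+$.} For $\rho<\nu$ and $\beta<\kappa$, the set
$R_\rho\cap N_\beta$ belongs to $N$ and has size at most $\lambda$. By Lemma
\ref{reflect}(a), some $y_{\rho,\beta}\in W$ $i$-bounds $(R_\rho\cap N_\beta)[G]$. As
$\nu\leq\kappa$ are regular, any fewer than $\nu$ reals of $W$ have names in one
$R_\rho\cap N_\beta$. Hence $\bfrak_i\geq\nu$, and the $\kappa$ many $y_{\rho,\beta}$
form an $i$-dominating set. On the other hand, any fewer than $\kappa$ members of
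$Y_i\cap W$ have names in one $N_\beta$, so by Lemma \ref{reflect}(b) they are not
$i$-dominating in $W$. With \eqref{cohen}, this gives $\bfrak_i=\nu$ and
$\dfrak_i=\kappa$.

\emph{Case $\tau_i\leq\nu$.} By the ccc, any set of fewer than $\tau_i$ reals of $W$ is
contained in $A[G]$ for some ground model set $A\subseteq N$ of fewer than $\tau_i$
nice names for reals. Then $A\in N$ because $\tau_i\leq\mu$, and $A\subseteq R_\rho$
for some $\rho$ because $\tau_i\leq\nu$. Lemma \ref{reflect}(a) gives
$\bfrak_i\geq\tau_i$. By Theorem \ref{left}(b), each $y\in Y_i\cap W$ $i$-bounds fewer
than $\tau_i$ of the reals $c_\alpha\in W$, $\alpha<\lambda$. So
$\{c_\alpha:\alpha<\tau_i\}$ is not $i$-bounded, and $\bfrak_i=\tau_i$. Finally,
$\tau_i\leq\lambda$ is regular, so fewer than $\lambda$ sets of size ${<}\tau_i$ cannot
cover $\lambda$. Hence $\lambda\leq\dfrak_i\leq\cfrak=\lambda$.
\end{proof}

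The results of \cite{M13} also prescribe the whole continuum function. There,
$\GCH_\lambda$ is the statement that, for every infinite cardinal $\eta$, $2^\eta$
equals $\lambda$ if $\eta<\cf(\lambda)$, equals $\lambda^+$ if
$\cf(\lambda)\leq\eta<\lambda$, and equals $\eta^+$ if $\eta\geq\lambda$. The ground
models of \cite[Section 6]{M13} satisfy $\GCH_\lambda$, so the next corollary contains
all the theorems of that section.

\begin{corollary}\label{eleven}
Let $\mu_1\leq\mu_2\leq\nu\leq\kappa$ be uncountable regular cardinals and let
$\lambda\geq\kappa$ be a cardinal. Assume $\GCH$ or $\GCH_\lambda$. For each row of
Table \ref{tab} whose hypothesis on $\cf(\lambda)$ holds, there is a ccc poset that
forces the values in that row, together with $\GCH_\lambda$, $\cfrak=\lambda$,
$\add(\Mwf)=\bfrak=\non(\Mwf)=\nu$ and $\cof(\Mwf)=\dfrak$.
\end{corollary}

\begin{table}[ht]
\[
\begin{array}{c|c|cc|cccc}
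 \text{Theorem of \cite{M13}} & (\tau_1,\tau_2,\tau_3,\tau_4) &
 \add(\Nwf) & \cov(\Nwf) & \cov(\Mwf) & \dfrak & \non(\Nwf) & \cof(\Nwf)\\
 \hline
 \multicolumn{8}{l}{\rule{0pt}{13pt}\text{Models with $\cfrak$ large, for }
   \cf(\lambda)\geq\aleph_1}\\[2pt]
 11 & (\lambda^+,\lambda^+,\lambda^+,\lambda^+) & \nu&\nu & \kappa&\kappa&\kappa&\kappa\\
 12 & (\lambda^+,\lambda^+,\lambda^+,\infty)    & \nu&\nu & \nu&\kappa&\kappa&\kappa\\
 13 & (\lambda^+,\infty,\lambda^+,\infty)       & \nu&\nu & \nu&\kappa&\nu&\kappa\\
 14 & (\lambda^+,\lambda^+,\infty,\infty)       & \nu&\nu & \nu&\nu&\kappa&\kappa\\
 15 & (\lambda^+,\infty,\infty,\infty)          & \nu&\nu & \nu&\nu&\nu&\kappa\\
 \hline
 \multicolumn{8}{l}{\rule{0pt}{13pt}\text{Models with $\cof(\Nwf)$ large, for }
   \cf(\lambda)\geq\mu_1}\\[2pt]
 16 & (\mu_1,\lambda^+,\lambda^+,\lambda^+) & \mu_1&\nu & \kappa&\kappa&\kappa&\lambda\\
 17 & (\mu_1,\lambda^+,\lambda^+,\infty)    & \mu_1&\nu & \nu&\kappa&\kappa&\lambda\\
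 18 & (\mu_1,\lambda^+,\infty,\infty)       & \mu_1&\nu & \nu&\nu&\kappa&\lambda\\
 19 & (\mu_1,\infty,\lambda^+,\infty)       & \mu_1&\nu & \nu&\kappa&\nu&\lambda\\
 \hline
 \multicolumn{8}{l}{\rule{0pt}{13pt}\text{Models with $\non(\Nwf)$ large, for }
   \cf(\lambda)\geq\mu_2}\\[2pt]
 20 & (\mu_1,\mu_2,\lambda^+,\lambda^+) & \mu_1&\mu_2 & \kappa&\kappa&\lambda&\lambda\\
 21 & (\mu_1,\mu_2,\lambda^+,\infty)    & \mu_1&\mu_2 & \nu&\kappa&\lambda&\lambda
\end{array}
\]
\caption{The eleven constellations and the thresholds that produce them.}\label{tab}
\end{table}

\begin{proof}
The thresholds in each row satisfy (T1) and (T2), and the hypothesis on
$\cf(\lambda)$ says that $\cf(\lambda)\geq\mu$. Under $\GCH$, the power $\lambda^\eta$ is
the value that $\GCH_\lambda$ prescribes for $2^\eta$. The same holds under
$\GCH_\lambda$, because then $\lambda=2^{\aleph_0}$. In particular
$\lambda^{<\mu}=\lambda$, and Theorem \ref{main} gives the values of the invariants. A
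ccc poset of size at most $\lambda$ forces $2^\eta\leq(\lambda^\eta)^V$ for all infinite
$\eta$, by counting names. The reverse inequality follows from $\cfrak=\lambda$. So
$\GCH_\lambda$ holds in the extension.
\end{proof}

\begin{remark}
The five models of \cite[Section 3]{M13} are also instances of Theorem \ref{main}. Take
$\nu=\kappa$ and, respectively, the thresholds $(\mu_1,\mu_2,\mu_3,\mu_3)$,
$(\mu_1,\mu_2,\mu_3,\infty)$, $(\mu_1,\infty,\mu_2,\infty)$,
$(\mu_1,\mu_2,\infty,\infty)$ and $(\mu_1,\infty,\infty,\infty)$, where
$\mu_1\leq\mu_2\leq\mu_3\leq\kappa$ are uncountable and regular.
\end{remark}

\section{Questions}\label{SecQ}

In \cite{M19}, matrix iterations with support restrictions give models with two
singular values on the right hand side. Our proof uses the regularity of $\kappa$ to
place fewer than $\kappa$ names in a single member of the chain. Can the chain be
replaced by a directed system of submodels so that, in Theorem \ref{main}, $\kappa$ may
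be singular of cofinality at least $\nu$?

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the
Real Line}, A K Peters, 1995.

\bibitem{BS} A.~Blass and S.~Shelah, Ultrafilters with small generating sets,
\emph{Israel J. Math.} 65 (1989), 259--271.

\bibitem{Br} J.~Brendle, Larger cardinals in Cicho\'n's diagram, \emph{J. Symbolic
Logic} 56 (1991), 795--810.

\bibitem{BCM} J.~Brendle, M.~A.~Cardona and D.~A.~Mej\'ia, Filter-linkedness and its
effect on preservation of cardinal characteristics, arXiv:1809.05004.

\bibitem{BF} J.~Brendle and V.~Fischer, Mad families, splitting families and large
continuum, \emph{J. Symbolic Logic} 76 (2011), 198--208.

\bibitem{CM} M.~A.~Cardona and D.~A.~Mej\'ia, Forcing constellations of Cicho\'n's
diagram by using the Tukey order, arXiv:2203.00615.

\bibitem{FFMM} V.~Fischer, S.~D.~Friedman, D.~A.~Mej\'ia and D.~C.~Montoya, Coherent
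systems of finite support iterations, \emph{J. Symbolic Logic} 83 (2018), 208--236.

\bibitem{GKMS} M.~Goldstern, J.~Kellner, D.~A.~Mej\'ia and S.~Shelah, Cicho\'n's maximum
without large cardinals, \emph{J. Eur. Math. Soc.} 24 (2022), 3951--3967.

\bibitem{GKS} M.~Goldstern, J.~Kellner and S.~Shelah, Cicho\'n's maximum, \emph{Ann. of
Math.} 190 (2019), 113--143.

\bibitem{JS} H.~Judah and S.~Shelah, The Kunen--Miller chart (Lebesgue measure, the
Baire property, Laver reals and preservation theorems for forcing), \emph{J. Symbolic
Logic} 55 (1990), 909--927.

\bibitem{Ka} A.~Kamburelis, Iterations of Boolean algebras with measure, \emph{Arch.
Math. Logic} 29 (1989), 21--28.

\bibitem{Ku} K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem{M13} D.~A.~Mej\'ia, Matrix iterations and Cichon's diagram, \emph{Arch. Math.
Logic} 52 (2013), 261--278; arXiv:1211.5209.

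\bibitem{M19} D.~A.~Mej\'ia, Matrix iterations with vertical support restrictions,
arXiv:1803.05102.

\bibitem{M24} D.~A.~Mej\'ia, Forcing techniques for Cicho\'n's Maximum: lecture notes
for the mini-course at the University of Vienna, arXiv:2402.11852.

\bibitem{Mi} A.~W.~Miller, Some properties of measure and category, \emph{Trans. Amer.
Math. Soc.} 266 (1981), 93--114.

\end{thebibliography}

\end{document}
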